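# Optimal Distributed Estimation over Multiple Access Channels: Power, Bandwidth, and Constant Modulus Signaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A location parameter is estimated by $L$ sensors that share $k$ uses of a Gaussian multiple access channel at total signal-to-noise ratio $S$, with arbitrary encoders. For sensing noise uniform on $[-a,a]$ and a parameter range $\theta_R<2a$, the minimax mean squared error is shown to be asymptotically
$$\frac{a\,\theta_R}{2Lk\log(1+2S/k)}$$
whenever $k\log(1+2S/k)$ diverges and is $o(L/\log L)$. In particular, with fixed per-sensor power a single channel use gives an error of order $1/(L\log L)$, and one constant modulus symbol attains the optimal constant. For every symmetric log-concave noise, every $L$, every $S\ge2$ and every $k\ge\log\log(1+S)$, the minimax error is determined up to constants that do not depend on the shape of the noise, and constant modulus signaling attains it. The answer is a Fisher information truncated where the hazard rate of the noise reaches a channel capacity. Finally, an impulsive noise component is shown to remove the logarithmic gain, so that linear phase modulation is then order-optimal among all codes of fixed bandwidth.

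## I. Introduction

When the sensors of a wireless network transmit simultaneously, the fusion center (FC) receives only a noisy sum of their signals. The basic design question is how accurately a parameter can be estimated from this sum, given the number of sensors $L$, the bandwidth and the power. A second question is whether anything is lost when the transmissions have constant modulus, as peak-limited hardware prefers.

For Gaussian sensing noise, amplify and forward (AF) is exactly optimal at matched bandwidth [2], and scaling laws in power and bandwidth are given in [3]. Type-based access is introduced in [4]. In [1], Tepedelenlioğlu and Narasimhamurthy let each sensor transmit $e^{\mathrm j\omega x}$. They obtain an error of order $1/L$ for any symmetric noise, and optimize $\omega$ for several distributions, including the uniform one. The efficiency of this scheme is studied in [5], and other bounded transmissions in [6]. Reference [7] gives lower bounds for arbitrary encoders, within a logarithmic factor of analog schemes. These rest on an inequality between Fisher information and mutual information [8] that requires a sub-Gaussian score.

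When the noise has finite Fisher information, $1/L$ is the best possible order. Otherwise, as with quantization noise, these results do not determine even the order of the optimal error. A centralized estimator can then reach $1/L^2$ [9], and centralized rates for log-concave noise are described in [10], [11]. Non-regular noise has also been studied over rate-limited orthogonal links [12] and under local privacy [13], but those models have no superposition.

This work gives a converse for non-regular noise that applies to all encoders, including sensor-dependent, digital and lattice ones, together with codes that meet it. Theorem 1 gives the exact asymptotic tradeoff between sensors, power, bandwidth and error for uniform noise. Theorem 2 gives the finite-$L$ tradeoff, up to constants, for the whole symmetric log-concave class. Theorem 3 treats noise with an impulsive component.

The converse rests on one observation. A reading that the FC can detect at one value of the parameter becomes interference at larger values, and the entropy of the interference is limited by the channel capacity. We combine this with the van Trees inequality [17], in the spirit of [8]. Our codes use exponential preprocessing. Steep nonlinearities of this kind are a known way to approximate a maximum by a sum [14], [15], and carrying two sums in one complex symbol is studied in [16].

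## II. System Model

Sensor $i$ observes
$$x_i=\theta+\eta_i,\qquad i=1,\dots,L,$$
where $\theta\in[0,\theta_R]$ and the $\eta_i$ are i.i.d. with a known symmetric density $p$. Write $p_\theta=p(\cdot-\theta)$. As in [1], a single snapshot is considered and there is no feedback. The FC receives
$$y=\sum_{i=1}^L f_i(x_i)+v,\qquad v\sim\mathcal{CN}(0,\sigma_v^2I_k),$$
where the encoders $f_i:\mathbb R\to\mathbb C^k$ are arbitrary Borel maps satisfying
$$\sum_{i=1}^L \mathrm E\|f_i(\theta+\eta_i)\|^2\le P_T\quad\text{for every real }\theta. \tag{1}$$
Values of $\theta$ outside $[0,\theta_R]$ in (1) are used only in the lower bound of Theorem 2.

Let $S=P_T/\sigma_v^2$. A total power constraint means that $S$ is fixed. A per-sensor power constraint means that $S$ is proportional to $L$. A code has *constant modulus* if every coordinate of every $f_i$ has modulus $\sqrt{P_T/(kL)}$.

The risk of a code with estimator $\hat\theta(y)$ is
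$$D=\sup_{\theta\in[0,\theta_R]}\mathrm E(\hat\theta-\theta)^2 .$$
Its infimum over all codes is $D^*$, and its infimum over constant modulus codes is $D^*_{\rm CM}$. Logarithms are natural, and
$$C(s):=k\log(1+s/k)$$
is the capacity of $k$ channel uses at total SNR $s$. By concavity, $C(Ks)\le KC(s)$ for $K\ge1$.

In the lower bounds we set $\sigma_v^2=1$. These bounds also cover randomized encoders: give the seeds to the FC, and condition all entropies and divergences on them.

## III. The Estimation Problem

We first measure how visible one reading is against the interference from other sensors. Fix a noise share $s\in(0,1]$, and let $q\ge0$ be a function with mass $\pi\in(0,1]$. Form a random set $A$ by including each sensor independently with probability $\pi$. Draw the readings of its members independently from $q/\pi$, and let
$$w=\sum_{i\in A}f_i(x_i)+v',\qquad v'\sim\mathcal{CN}(0,sI_k). \tag{2}$$
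Let $P_A$ be the law of $w$ given $A$. Let $P_{A,i,x}$ be the same law with $x_i$ replaced by the fixed value $x$. Both have positive densities. Define
$$\Delta(x;q):=\sum_{i=1}^L\mathrm E\big[\mathrm{KL}(P_{A,i,x}\|P_A)\,\big|\,i\in A\big].$$

**Lemma 1.** *Let $q_t$, $0\le t\le\tau$, be sub-probability densities, nonzero for $t>0$. Suppose that $q_t=q_0+\int_0^t\nu_u\,du$ as measures, where the $\nu_u$ are finite positive measures. If $E=\sum_i\int\|f_i\|^2q_\tau<\infty$, then*
$$\int_0^\tau\!\!\int\Delta(x;q_t)\,\nu_t(dx)\,dt\le C(E/s). \tag{3}$$

*Proof.* Let $\mathsf h$ denote differential entropy, and let $H(t)=\mathsf h(w|A)-\mathsf h(v')$ when $q=q_t$. The terms $1\{i\in A\}f_i(x_i)$ are independent and have total variance at most $E$. The Gaussian maximum entropy bound therefore gives $0\le H(t)\le C(E/s)$.

Fix $t<t'$. In the experiment with $q_{t'}$, mark each member of $A$ as old or new according to the decomposition $q_{t'}=q_t+(q_{t'}-q_t)$. Let $M_i=x_i$ if sensor $i$ is new, and let $M_i$ be a dummy symbol otherwise.

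Given $A$ and $M=(M_i)$, the new signals can be subtracted from $w$. What remains is the experiment with $q_t$. The $M_i$ are independent given $A$, so
$$H(t')-H(t)=I(M;w|A)\ge\sum_iI(M_i;w|A)\ge\int\Delta(x;q_{t'})\,(q_{t'}-q_t)(x)\,dx .$$
The last step drops the nonnegative contribution of the dummy symbol.

Summing over a partition of $[0,\tau]$ gives (3) with $\Delta(x;q_{t^+})$ in place of $\Delta(x;q_t)$, where $t^+$ is the next partition point. As the mesh tends to zero, the laws defining $\Delta(x;q_{t^+})$ converge in total variation. Lower semicontinuity of relative entropy and Fatou's lemma give (3). ∎

The next lemma turns a bound on $\Delta$ into a bound on the risk. Let $p$ have bounded variation, so that $\dot p_\theta:=-dp(\cdot-\theta)$ is a finite signed measure. Let $\tau\le\theta_R$. Let $\lambda$ be a Lipschitz probability density on $[0,\tau]$ that vanishes at both ends and has $J_\lambda=\int\lambda'^2/\lambda<\infty$.

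**Lemma 2.** *Let $s\le1/n$. Suppose that, measurably in $\theta\in[0,\tau]$,*
$$\dot p_\theta=u_\theta\,p_\theta+\sum_{g=1}^n\mu_{g,\theta},\qquad \sum_{g=1}^nq_{g,\theta}\le p_\theta .$$
*Here $\int u_\theta^2p_\theta\le I_0$, each $q_{g,\theta}\ge0$ has mass $\pi_{g,\theta}>0$, and the signed measures satisfy $|\mu_{g,\theta}|(\mathbb R)\le\min(\beta,\kappa\pi_{g,\theta})$. Put*
$$G=\int_0^\tau\lambda(\theta)\sum_g\int\Delta(x;q_{g,\theta})\,|\mu_{g,\theta}|(dx)\,d\theta,\qquad M_0=\sqrt{J_\lambda}+\sqrt L\big(\sqrt{I_0}+\kappa\big).$$
*Then for all $B>0$ and $0<\epsilon\le1$,*
$$1-\frac D{B^2}\le\sqrt D\Big(M_0+(1+\epsilon)\sqrt{2L\beta G}\Big)+B\Big(\frac{8G}\epsilon+\frac{4n\kappa}{\epsilon^2}\Big). \tag{4}$$
*Moreover, for an absolute constant $c>0$,*
$$D\ge\frac{c}{M_0^2+\min\{L\beta G+G^2+n^2\kappa^2,\ (Ln\beta)^2\}}. \tag{5}$$

*Proof.* The proof is given in Appendix 1. ∎

## IV. Analysis and Optimization of the Mean Squared Error

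### A. Uniform Sensing Noise

**Theorem 1.** *Let $\eta$ be uniform on $[-a,a]$, and fix $\theta_R<2a$. Let $k$ and $S$ depend on $L$ so that $\Gamma:=k\log(1+2S/k)$ satisfies $\Gamma\to\infty$ and $\Gamma=o(L/\log L)$.*

*(a) As $L\to\infty$,*
$$D^*\sim\frac{a\,\theta_R}{2L\,k\log(1+2S/k)}. \tag{6}$$

*(b) If also $\log k=o(\log S)$, in particular if $k$ is fixed, then $D^*_{\rm CM}\sim D^*$.*

*Proof of the lower bound.* Let $b=1/(2a)$. Apply Lemma 2 with $n=2$, $s=1/2$, $\tau=\theta_R$, $u_\theta=0$ and
$$\mu_1=b\,\delta_{\theta+a},\quad q_1=b\,1_{[\theta_R/2,\;\theta+a]},\qquad \mu_2=-b\,\delta_{\theta-a},\quad q_2=b\,1_{[\theta-a,\;\theta_R/2]}.$$
We may take $\beta=b$ and $\kappa=1/(a-\theta_R/2)$. Choose $\lambda\le(1+\epsilon)/\theta_R$.

The function $q_1$ grows at rate $\mu_1$ as $\theta$ increases, and $q_2$ grows at rate $|\mu_2|$ as $\theta$ decreases. Both are at most $p_\theta$, so Lemma 1 applies to each with $E\le S$. Hence $G\le2(1+\epsilon)\Gamma/\theta_R$.

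Take $B=B_0/\sqrt{L\Gamma}$ in (4), and suppose that $DL\Gamma\to d<\infty$ along a subsequence. Since $\Gamma\to\infty$ and $\Gamma=o(L)$, we obtain
$$1-d/B_0^2\le(1+\epsilon)^{3/2}\sqrt{4bd/\theta_R}.$$
Letting $B_0\to\infty$ and $\epsilon\to0$ gives $d\ge\theta_R/(4b)=a\theta_R/2$. ∎

The code that attains (6) divides $[0,\theta_R]$ into $2k$ windows and gives each window one real channel dimension. Consider a window $|\theta|\le r$ with $r\le a$, and put
$$\phi(x)=\operatorname{sgn}(x)\,e^{m(|x|-a)}\,1\{\big||x|-a\big|\le r\},\qquad e^{2mr}=1+2S/k. \tag{7}$$
For $|\theta|\le r$, direct integration gives
$$\mu(\theta):=\mathrm E\phi(x_i)=\frac{2b}m\sinh m\theta,\qquad \mathrm E\phi(x_i)^2=\frac bm\big(\cosh2m\theta-e^{-2mr}\big).$$
For every real $\theta$, the second moment is at most $(b/m)\sinh 2mr$.

Each sensor sends a multiple of $\phi(x_i)$, scaled so that this bound corresponds to total energy $P_T/(2k)$. After normalization, the FC obtains a statistic $U$ with mean $\mu(\theta)$ and
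$$\operatorname{var}U\le\frac b{mL}\Big(\cosh2m\theta-e^{-2mr}+\frac kS\sinh2mr\Big)=\frac{2b}{mL}\cosh^2m\theta=\frac{\mu'(\theta)^2}{2bmL}. \tag{8}$$
With $r\approx\theta_R/(4k)$ we have $m\approx2\Gamma/\theta_R$, and $1/(2bmL)$ becomes the right side of (6). Appendix 2 turns this calculation into a bound on the risk, and proves part (b).

### B. Log-Concave Sensing Noise

Let $p$ be symmetric and log-concave. Choose the unit of length so that $p(0)=1/2$. Let $\bar F(z)=\mathrm P(\eta>z)$, and let $h=p/\bar F$ be the hazard rate. It is continuous and nondecreasing in the interior of the support [19], and $h(0)=1$.

For $S\ge2$, define
$$z_*=\max\Big\{z\ge0:\ \bar F(z)\ge\frac1{2L},\ \ h(z)\le C\big(2Sp(z)\big)\Big\},\qquad \mathcal I(z)=\mathrm E\,h\big(\min(|\eta|,z)\big)^2. \tag{9}$$
The set in (9) is a compact interval containing $0$. Its first condition says that readings beyond $z$ occur, and its second says that the channel can resolve them. The quantity $\mathcal I(z)\ge1$ plays the role of a truncated Fisher information. Write $h_*=h(z_*)$.

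**Theorem 2.** *There are constants $c,K>0$, depending only on $\theta_R$, such that for every such $p$, all $L,k\ge1$ and all $S\ge2$,*
$$\frac c{L\,\mathcal I(z_*)}\le D^*\le D^*_{\rm CM}\le\Big(1+\frac{\log h_*}k\Big)\frac K{L\,\mathcal I(z_*)}. \tag{10}$$
*In addition, $D^*_{\rm CM}\le K/(Lh_*^2\bar F(z_*))$.*

Since $h_*\le k\log(1+S)$, the factor in parentheses is at most $3$ when $k\ge\log\log(1+S)$.

*Proof.* The upper bounds are proved in Appendix 3. For the lower bound, note first that $p\le1/2$ gives $\bar F(1/2)\ge1/4$. Together with $h\ge1$ on the positive half of the support, this yields
$$p\ge\tfrac14\ \text{ on }[-\tfrac12,\tfrac12],\qquad h(x)\le\frac1{1-x}\ \text{ on }[0,\tfrac12]. \tag{11}$$
Log-concavity also gives $|p'|/p\le h$ almost everywhere on the positive half of the support.

Put $z=\max(z_*,1/2)$ and $\beta=p(z)$. Then $\mathcal I(z)\le4\mathcal I(z_*)$ and $\bar F(z)\ge1/(4L)$. By the definition of $z_*$ and monotonicity, either $\bar F(z)\le1/(2L)$ or $h(z)\ge C(2S\beta)$.

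Apply Lemma 2 with $n=2$, $s=1/2$, $\tau=\min(\theta_R,1/2)$ and a fixed $\lambda$. Let $\mu_1$ and $\mu_2$ be the restrictions of $\dot p_\theta$ to $x-\theta>z$ and $x-\theta<-z$. Each has total variation $\beta$, and the remaining part has $I_0\le\mathcal I(z)$. Take
$$q_{1,\theta}(x)=1\{x\ge z-\tfrac14\}\min\{\beta,p(x-\theta)\},\qquad q_{2,\theta}(x)=q_{1,\tau-\theta}(\tau-x).$$
These functions have essentially disjoint supports and mass at least $\beta/4$, so we may take $\kappa=4$. As before, $q_1$ grows at rate $\mu_1$, and $q_2$ grows at rate $|\mu_2|$ in the reverse direction.

We next bound the energy in Lemma 1. By (1) and (11), $\sum_i\int_Q\|f_i\|^2\le4S$ for every interval $Q$ of unit length. For $u\ge1$,
$$p(z+u)\le\bar F(z+u-1)\le\beta e^{1-u}.$$
Thus $q_{1,\tau}(x)\le\beta e^{1-(x-z-\tau)}$ on its support. Summing over unit intervals gives $E\le K\beta S$, and the same holds for $q_{2,0}$. Lemma 1 now yields $G\le KC(2S\beta)$.

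Recall that $\beta=h(z)\bar F(z)$ and $h(z)^2\bar F(z)\le\mathcal I(z)$.

- If $h(z)\ge C(2S\beta)$, then $G\le Kh(z)$. Using $L\bar F(z)\ge1/4$, we get $L\beta G+G^2\le KL\mathcal I(z)$.
- If $\bar F(z)\le1/(2L)$, then $(L\beta)^2\le L\mathcal I(z)$.

In both cases $M_0^2\le KL\mathcal I(z)$, and (5) gives the lower bound. ∎

### C. Impulsive Sensing Noise

The code (7) relies on the absence of readings beyond the edge of the support. Suppose now that the noise has a floor. An example is $(1-\epsilon)p_0+\epsilon p_1$, where $p_0$ is any compactly supported density of bounded variation and $p_1$ is Cauchy, Laplace or a wide Gaussian. If $p_0$ is uniform, the centralized risk is still of order $1/L^2$ [9]. Over the channel, however, power no longer buys a logarithmic gain.

**Theorem 3.** *Let $p$ have bounded variation. Suppose that for some $u_0$ it is bounded away from zero on $[-u_0-\theta_R,\,u_0+\theta_R]$, and is absolutely continuous with finite Fisher information outside $[-u_0,u_0]$. Then for every $\alpha>0$ there is $c>0$ such that*
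$$D^*\ge\frac c{kL}\qquad\text{whenever } L\ge16,\quad k\le\sqrt L,\quad S\le L^\alpha .$$

*Proof.* Constants may depend on $p$, $\theta_R$ and $\alpha$. Let $Q=[-u_0,u_0+\theta_R]$. Choose $c_0>0$ with $p_\theta\ge c_0$ on $Q$ for all $\theta\in[0,\theta_R]$. Put $n_0=\lfloor L^{1/4}\rfloor$ and $s=1/n_0$.

This time we increase the height of the interference density, keeping its support fixed. Lemma 1 with $q_t=tc_01_Q$ gives
$$c_0\int_0^1\!\!\int_Q\Delta(x;q_t)\,dx\,dt\le C(n_0S)\le Kk\log n_0 .$$
Since $\int_{1/n_0}^1dt/t=\log n_0$, some $t\in[1/n_0,1]$ satisfies $\int_Q\Delta(x;q_t)\,dx\le Kk/t$.

Apply Lemma 2 with $\tau=\theta_R$ and $n=\lfloor1/t\rfloor$ groups. For each group take $q_g=q_t$, and let $\mu_g$ be $1/n$ times the restriction of $\dot p_\theta$ to $|x-\theta|\le u_0$. Since $nt\ge1/2$, we may take $\beta\le K/n$ and $\kappa\le K$.

Averaging the translated measures $\sum_g|\mu_{g,\theta}|$ against $\lambda$ gives a bounded density on $Q$. Hence $G\le Knk$. The denominator in (5) is then at most $K(L+Lk+n^2k^2)\le K'Lk$. ∎

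## V. Comparison with Linear Phase and Amplify and Forward Schemes

The linear phase scheme of [1] attains order $1/L$ with one channel use. So does AF when the noise has finite variance. The theorems above show when this order can be improved.

### A. Total Power Constraint

If $S\ge2$ is fixed, then $1\le\mathcal I(z_*)\le h_*^2\le S^2$. Hence $D^*\asymp1/L$ for every symmetric log-concave noise and every bandwidth. Linear phase modulation is therefore order-optimal among all codes, even when the centralized risk is of order $1/L^2$.

### B. Per-sensor Power Constraint

Let $k$ be fixed and $S$ proportional to $L$. For uniform noise with $\theta_R<2a$, Theorem 1 gives
$$D^*\sim D^*_{\rm CM}\sim\frac{a\,\theta_R}{2kL\log L}.$$
Constant modulus thus costs nothing asymptotically. Linear phase and AF, whose asymptotic variances are bounded away from zero [1], lose a factor of order $\log L$.

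For $p(x)\propto(1-|x|)_+^\alpha$ with $0\le\alpha<1$, we have $\mathcal I(z_*)\asymp h_*^2\bar F(z_*)\asymp h_*^{1-\alpha}$. Theorem 2 is then tight for every $k$. In the present regime $h_*\asymp\log L$, so
$$D^*\asymp\frac1{L(\log L)^{1-\alpha}}.$$
Under the impulsive noise of Theorem 3 these gains disappear, and linear phase is again order-optimal.

### C. Growing Bandwidth

For uniform noise, (9) gives $h_*=\min\{L,C(S)\}$. Hence, for any fixed $\theta_R$ and all $L$, $k$ and $S\ge2$,
$$D^*\asymp D^*_{\rm CM}\asymp\frac1{L^2}+\frac1{L\,C(S)}.$$
The centralized order is reached exactly when the capacity is at least of order $L$.

Let $D_c(n)$ be the centralized minimax risk with $n$ samples. For every symmetric log-concave noise and every integer $S$ with $2\le S\le\min(L,k)$,
$$D^*\asymp D^*_{\rm CM}\asymp\frac SL\,D_c(S). \tag{12}$$
Indeed, for $k\ge S$ definition (9) gives $1/(2S)\le\bar F(z_*)\le1/S$. Halving $\bar F(z)$ changes $\mathcal I(z)$ by a factor of at most $4$. Letting $k=S\to\infty$ in Theorem 2 allows the sensors to forward finely quantized readings, and shows that $D_c(n)\asymp1/(n\mathcal I(z))$ where $\bar F(z)=1/(2n)$. This proves (12).

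Thus a wideband network performs like the average of $L/S$ centralized estimators that use $S$ readings each.

## VI. Conclusions

For non-regular sensing noise, the accuracy of distributed estimation is governed by the Shannon capacity of the multiple access channel, even when the channel is used only once. The tradeoff was found exactly for uniform noise, and up to constants for symmetric log-concave noise. Constant modulus signaling was shown to be order-optimal in that class, and asymptotically exactly optimal for uniform noise at fixed bandwidth and growing power.

Unlike the scheme of [1], the codes here use knowledge of the noise density. Three questions remain open: the constant in Theorem 1 when $\theta_R\ge2a$, the extra factor in (10) when $k\ll\log\log S$, and the case of unbounded noise densities.

## Appendix 1: Proof of Lemma 2

*A score for the output.* Fix $\theta$ and suppress it in the notation. Put
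$$\tilde u=u+\sum_g\frac{\mu_g(\mathbb R)\,q_g}{\pi_g\,p_\theta}.$$
Then $|\tilde u|\le|u|+\kappa$, the mean of $\tilde u$ under $p_\theta$ is zero, and
$$\dot p_\theta=\tilde u\,p_\theta+\sum_g\big(\mu_g-\mu_g(\mathbb R)\,q_g/\pi_g\big). \tag{13}$$

Generate the readings by assigning each sensor independently to group $g$ with probability $\pi_g$, and to no group otherwise. Members of group $g$ draw from $q_g/\pi_g$, and the other sensors draw from the normalized remainder of $p_\theta$. Split $v$ into $n$ independent $\mathcal{CN}(0,sI_k)$ parts and an independent remainder.

Let $A_g$ be group $g$, and let $w_g$ be its sum (2). Given the assignment, $y$ is the sum of the independent variables $w_1,\dots,w_n$ and one further independent variable. Let $\ell_{i,x}=(dP_{A_g,i,x}/dP_{A_g})(w_g)$, and define
$$Z_g=\frac1{\pi_g}\sum_{i\in A_g}\int(\ell_{i,x}-1)\,\mu_g(dx),\qquad Z=\sum_i\tilde u(x_i)+\sum_gZ_g .$$

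The map $\theta\mapsto p_\theta$ is Lipschitz in $L^1$. Changing one sensor at a time therefore gives, for bounded measurable $F$ and almost every $\theta$,
$$\frac d{d\theta}\mathrm E_\theta F(y)=\sum_i\int\mathrm E_\theta[F(y)\mid x_i=x]\,\dot p_\theta(dx)=\mathrm E_\theta[F(y)Z].$$
The second equality uses (13), together with the fact that multiplying by $\ell_{i,x}$ replaces $x_i$ by $x$.

Now draw $\theta$ from $\lambda$, and let $e$ be $\hat\theta-\theta$ clipped to $[-B,B]$. The function $\lambda(\theta)\mathrm E_\theta e$ is Lipschitz and vanishes at both ends. Integrating its derivative gives
$$1-D/B^2\le\mathrm P(|\hat\theta-\theta|<B)=\mathrm E\big[e\,(\lambda'/\lambda+Z)\big]. \tag{14}$$
By the Cauchy–Schwarz inequality, $\lambda'/\lambda$ and $\sum_i\tilde u(x_i)$ together contribute at most $\sqrt D\,M_0$.

*Truncation.* Let $\varphi(\ell)=\ell\log\ell-\ell+1$. Given the assignment, the mean of $\varphi(\ell_{i,x})$ is $d_{i,x}:=\mathrm{KL}(P_{A_g,i,x}\|P_{A_g})$. Since $\varphi''(\ell)=1/\ell$,
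$$(\ell-1)^2\le2(1+\epsilon)\varphi(\ell)\ \text{ for }\ell\le1+\epsilon,\qquad \ell-1\le\frac4\epsilon\,\varphi(\ell)\ \text{ for }\ell>1+\epsilon .$$
Split $\ell_{i,x}-1$ according to these two cases, and center each part given the assignment. The first part has conditional second moment at most $2(1+\epsilon)d_{i,x}$. The second has conditional absolute mean at most $8d_{i,x}/\epsilon$.

Let $Z_g'$ be the contribution of the first parts to $Z_g$ when $|A_g|\le(1+\epsilon)L\pi_g$, and let $Z_g'=0$ otherwise. The Cauchy–Schwarz inequality in $(i,x)$ gives
$$\mathrm E_\theta Z_g'^2\le2(1+\epsilon)^2L\beta\int\Delta(x;q_g)\,|\mu_g|(dx).$$
Given the assignment, the $Z_g'$ are independent and centered, so their second moments add. Their contribution to (14) is therefore at most $(1+\epsilon)\sqrt{2DL\beta G}$.

Since $\operatorname{var}|A_g|\le L\pi_g$, we have
$$\mathrm E\big[|A_g|;\ |A_g|>(1+\epsilon)L\pi_g\big]\le(1+\epsilon)/\epsilon^2 .$$
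Also, $|\ell_{i,x}-1|$ has conditional mean at most $2$. Hence
$$\sum_g\mathrm E|Z_g-Z_g'|\le\frac{8G}\epsilon+\frac{4n\kappa}{\epsilon^2}.$$
As $|e|\le B$, this proves (4).

Alternatively, $\mathrm E|Z_g|\le2L\beta$, so the $Z_g$ contribute at most $2BLn\beta$ to (14). Taking $B=2\sqrt D$ and $\epsilon=1$ in the two bounds gives (5). ∎

## Appendix 2: Proof of the Upper Bounds in Theorem 1

Fix a small $\epsilon>0$. All $o(\cdot)$ terms below are uniform in $\theta$, with $\epsilon$ fixed. Note that $S\ge\Gamma/2\to\infty$. If $k>S/\epsilon$, use only $\lceil S/\epsilon\rceil$ channel uses. This keeps at least a fraction $1-\epsilon$ of $\Gamma$, so we may assume $k=O(\Gamma)$.

### Reduction to one window

Divide $[0,\theta_R]$ into equal cells of length $\omega$ with centers $c_l$. In part (a) there are $2k$ cells, each with one real dimension. In part (b) there are $k$ cells, each with one complex dimension. Window $l$ is the set $|\theta-c_l|\le r$, where $r=(\frac12+2\epsilon)\omega$. For small $\epsilon$, we have $r\le a$ and $|\theta-c_l|\le2a-r$ on $[0,\theta_R]$.

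The signal for window $l$ takes one constant value outside the two intervals $c_l\pm a+[-r,r]$. Consequently, when $\theta$ is outside the window, the output has the same law as at the nearer endpoint of the window.

For a window centered at $0$, we construct below an estimator with the following property. For every $|\theta|\le r$ there is an event $\mathcal E$ of probability at least $1-L^{-4}$ such that
$$|\hat\theta-\theta|=o(r)\ \text{ on }\mathcal E,\qquad \mathrm E[(\hat\theta-\theta)^2;\mathcal E]\le\big(1+O(\epsilon)+o(1)\big)\frac{\theta_R}{4bL\Gamma}. \tag{15}$$

Given such window estimators $\hat\theta_l$, let the pilot $\bar\theta$ be the first one with $|\hat\theta_l-c_l|\le(\frac12+\epsilon)\omega$. On the intersection of the good events it exists, and it equals $\theta+o(\omega)$.

Let $\chi_l$ be a piecewise linear partition of unity, with $\chi_l$ supported within $\epsilon\omega$ of cell $l$ and with slopes $O(1/(\epsilon\omega))$. Project $\bar\theta$ onto $[0,\theta_R]$, and output the projection of $\sum_l\chi_l(\bar\theta)\hat\theta_l$ onto $[0,\theta_R]$. If there is no pilot, output $0$.

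On the good events, only the at most two windows containing $\theta$ contribute, with weights $\chi_l(\theta)+o(1)$. Minkowski's inequality therefore preserves the bound in (15). The bad events contribute $O(kL^{-4})=o(1/(L\Gamma))$. Letting $\epsilon\to0$ proves the theorem, so it remains to establish (15).

In both parts we have a rate $m\asymp\Gamma$, with $mr$ bounded below. Choose $\zeta\to0$ such that $\zeta^2L/(m\log L)\to\infty$. Suppose a centered variable $e$ is an average of $L$ uniformly bounded i.i.d. terms plus an independent Gaussian, and has variance $O(1/(mL))$. Bernstein's inequality and the Gaussian tail bound then give
$$\mathrm P(|e|>\zeta/m)\le4e^{-c\zeta^2L/m}=o(L^{-4}). \tag{16}$$

### Part (a)

Use the code (7), and set $\hat\theta=\mu^{-1}(U)$ and $e=(U-\mu(\theta))/\mu'(\theta)$. Since $|\phi(x_i)|\le e^{m|\theta|}\le\mu'(\theta)/b$, the bound (16) applies. The function $\log\mu'$ is $m$-Lipschitz. Thus $\hat\theta-\theta=(1+o(1))e$ on the event $|e|\le\zeta/m$, and (8) gives (15).

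### Part (b)

Let $N=\log(S/k)$, so that $kN\sim\Gamma$ and $\log k=o(N)$. Put $\gamma=(1-8\epsilon)/(3r)$ and $m=\gamma N$.

Let $\Phi:\mathbb R\to\mathbb R$ be continuous and piecewise linear, with $\Phi(0)=-\frac12+\epsilon$. It has slope $3\gamma$ up to the point $u_1$ where $\Phi=-\frac14+2\epsilon$, and slope $\gamma$ afterwards. Then $\Phi(r)=-\epsilon$. Define $u_0<u_1$ by $\Phi(u_0)=-\frac14+\epsilon$.

Each sensor transmits $\sqrt{P_T/(kL)}\,e^{\mathrm j\phi(x_i)}$, where
$$\phi(x)=\operatorname{sgn}(x)\,\vartheta(|x|-a)\,1\{\big||x|-a\big|\le r\},\qquad\vartheta(u)=e^{N\Phi(u)} .$$
From the imaginary and real parts of the output, the FC obtains the sample means $U_1$ of $\sin\phi$ and $U_2$ of $1-\cos\phi$. Each is corrupted by Gaussian noise of variance $e^{-N}/(2L)$. Their means $\mu_1,\mu_2$ satisfy
$$\mu_1'(\theta)=b[\sin\vartheta(\theta)+\sin\vartheta(-\theta)],\qquad\mu_2'(\theta)=b[\cos\vartheta(-\theta)-\cos\vartheta(\theta)].$$
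Extend $\mu_1$ and $\mu_2$ by these formulas to $|\theta|\le(1+\epsilon)r$, where $\vartheta\to0$ uniformly. Then $\mu_1'\sim b[\vartheta(\theta)+\vartheta(-\theta)]$, and $|\mu_2'|\sim\frac b2\vartheta(|\theta|)^2$ for $|\theta|\ge u_0/2$.

Let $e_1=(U_1-\mu_1)/\mu_1'$, and for $|\theta|\ge u_0$ let $e_2=(U_2-\mu_2)/\mu_2'$. The channel noise contributes $O(e^{-2\epsilon N}/L)=o(1/(mL))$ to either variance. The summands are bounded and have second moment $O(1/m)$, so (16) applies to both variables.

For $|\theta|\le u_1$,
$$\mathrm E\sin^2\phi\le\frac{b\,[\vartheta(\theta)^2+\vartheta(-\theta)^2]}{6m},\qquad\text{so}\qquad \mathrm Ee_1^2\le\frac{1+o(1)}{6bmL}. \tag{17}$$

For $\theta\ge u_0$, put $t=\phi(x)/\vartheta(\theta)$. The uncentered summand of $2e_2-e_1$ is $(2t^2-t+o(|t|))/b$. Readings with $x<0$ have $|t|=o(1)$ and contribute $o(1/m)$ to its second moment. For $x>0$ we have $dx\le dt/(mt)$. Hence
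$$\mathrm E(2e_2-e_1)^2\le\frac{1+o(1)}{bmL}\int_0^1(2t^2-t)^2\frac{dt}t=\frac{1+o(1)}{6bmL}. \tag{18}$$
The case $\theta\le-u_0$ is symmetric.

Let $\chi$ be even, equal to $0$ for $|\theta|\le(u_0+u_1)/2$, equal to $1$ for $|\theta|\ge u_1$, and linear in between. Let $\tilde\theta=\mu_1^{-1}(U_1)$, after projecting $U_1$ onto the range of $\mu_1$. Define
$$\hat\theta=\tilde\theta+2\chi(\tilde\theta)\,\frac{U_2-\mu_2(\tilde\theta)}{\mu_2'(\tilde\theta)},$$
where the last term is omitted if $\chi(\tilde\theta)=0$.

Over distances $O(\zeta/m)$, the derivatives in use change by factors $1+o(1)$, and $\chi$ changes by $o(1)$. Consider the good event from (16). For $|\theta|<u_0$ the error is $(1+o(1))e_1$. For $|\theta|\ge u_0$ it is
$$(1-\chi(\theta))\,e_1+\chi(\theta)\,(2e_2-e_1)+o(|e_1|+|e_2|).$$
By (17), (18) and Minkowski's inequality, its second moment on this event is at most $(1+o(1))/(6bmL)$. Since $6m=(1+O(\epsilon))\,4kN/\theta_R$, this is (15). ∎

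## Appendix 3: Proof of the Upper Bounds in Theorem 2

Constants depend only on $\theta_R$. Let $\gamma=1/(16\max(1,\theta_R))$. With $t=h_*/k$, the second condition in (9) gives
$$2S\bar F(z_*)\ge(e^t-1)/t\ge e^{h_*/(2k)}. \tag{19}$$

### Step 1: Scales

For $0\le l\le J:=\lfloor\log_2h_*\rfloor$, let $h_l=2^l$, and let $z_l\ge0$ be the first point at which $h=h_l$. Put $F_l=\bar F(z_l)$ and $I_l=h_l^2F_l$. Then
$$\mathcal I(z_*)\le8\sum_lI_l,\qquad F_J\ge\bar F(z_*)\ge\frac1{2L}.$$
The numbers $h_lF_l=p(z_l)$ are nonincreasing, so $F_{l+1}\le F_l/2$.

Call $l$ a *record* if $h_l^3F_l\ge h_{l'}^3F_{l'}$ for all $l'<l$. If $l'$ is the last record at or before $l$, then $I_l\le2^{l'-l}I_{l'}$. Hence the records carry at least half of $\sum_lI_l$, and they include the largest $I_l$.

Let $\mathcal J$ consist of the $\lceil k/2\rceil$ records with the largest $I_l$, or of all records if there are fewer. Put $I=\sum_{l\in\mathcal J}I_l$. Then
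$$I\ge\frac12,\qquad I\ge\frac{h_*^2\bar F(z_*)}4,\qquad I\ge\frac{c\,\mathcal I(z_*)}{1+k^{-1}\log h_*}.$$
It therefore suffices to construct a constant modulus code with risk at most $K/(LI)$.

For a record $l$, we have $\bar Fh^3\le8F_lh_l^3$ on $(-\infty,z_l]$. On $[0,z_l]$ this follows from the record property, and on the negative axis it follows from $\bar Fh^3\le1=2F_0$. Since $(\bar F^{1/3})'=-\bar F^{1/3}h/3$ and $h$ is nondecreasing, for $u\ge0$ we obtain
$$\bar F(z_l-u/h_l)\le F_l(1+u)^3,\qquad\bar F(z_l+u/h_l)\le F_le^{-u}. \tag{20}$$
Put $m_l=\gamma h_l$ and $X_l=e^{m_l(\eta-z_l)}$. Integrating (20) gives
$$\mathrm EX_l^{\,r}\le KF_l\qquad(1\le r\le8). \tag{21}$$

### Step 2: The code

Let $\omega=\max(1,h_*/(4k))$. For each $l\in\mathcal J$, cover $[z_l,z_l+\theta_R]$ by $\lceil\theta_Rm_l/\omega\rceil$ consecutive cells of length $\omega/m_l$. The total number of cells is less than $8\theta_R\gamma k+\lceil k/2\rceil$, and hence is at most $k$.

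To each cell of scale $l$, assign the function $B(x)=e^{-m_l|x-c|}$, where $c$ lies $2/h_l$ to the right of the right end of the cell. At each scale, these functions sum to at most $4$.

Let $g(x)\in\mathbb R^k$ list the values $\frac1{14}\sqrt{F_J/F_l}\,B(x)$ over all cells, padded with zeros. Then $\|g(x)\|_1\le1$. Let $O$ be the orthogonal $k\times k$ Hartley matrix, whose entries have modulus at most $\sqrt{2/k}$. In channel use $n$, sensor $i$ sends
$$\sqrt{P_T/(kL)}\,\exp\Big(\mathrm j\arcsin\big(\sqrt{k/2}\,(Og(x_i))_n\big)\Big).$$
This code has constant modulus. From $\operatorname{Im}y$, the FC obtains $\sum_ig(x_i)$ plus $\mathcal N(0,(L/S)I_k)$ noise.

For $\xi$ in a cell of scale $l$ with function $B$, put $\psi_{l,\xi}=B/B(\xi)$. This function has three properties.

**(i)** The FC knows $\sum_i\psi_{l,\xi}(x_i)$ up to Gaussian noise of variance at most $KLF_l$, and the noises of different cells are independent. This follows from $B(\xi)\ge e^{-\omega-2\gamma}$ and (19).

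**(ii)** We have $0\le\psi_{l,\xi}(x)\le e^{m_l(x-\xi)}$ everywhere, and $\psi_{l,\xi}\ge1$ from $\xi$ to the right end of the cell.

**(iii)** If $\theta+z_l\le\xi$, then
$$\frac d{d\theta}\mathrm E\psi_{l,\xi}(\theta+\eta)\ge\tfrac12m_lF_l\,e^{-m_l(\xi-\theta-z_l)}.$$

To verify (iii), let $u=h_l(c-\theta-z_l)\ge2$. We have $B'=m_lB$ to the left of $c$, and $B'\ge-m_l$ to its right. By (20), the derivative of $\mathrm EB(\theta+\eta)$ is therefore at least
$$m_lF_l\big[e^{-\gamma u}(1-e^{-u})-e^{-u}\big]\ge\tfrac12m_lF_le^{-\gamma u}.$$
Dividing by $B(\xi)$ gives (iii).

### Step 3: Tests

Divide $[0,\theta_R]$ into equal intervals of length $\delta\le1/4$, with $LI\delta^2\asymp1$. Consider two of them, $[t-\delta,t]$ and $[t',t'+\delta]$, separated by a gap $d=t'-t=n\delta$ with $n\ge1$. We construct a test between them whose error probability is at most $Kn^{-4}$ for every $\theta$ in either interval.

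We use Rosenthal's inequality [20] in the following form. For i.i.d. variables $Y_1,\dots,Y_L$,
$$\mathrm E\Big|\sum_i(Y_i-\mathrm EY_i)\Big|^8\le K\big[(L\,\mathrm EY_1^2)^4+L\,\mathrm EY_1^8\big]. \tag{22}$$
Let $\mathcal N=\{l\in\mathcal J:dh_l\le K_1\}$, where the constant $K_1$ is fixed in Case 2.

*Case 1: $I_{\mathcal N}:=\sum_{l\in\mathcal N}I_l\ge I/2$.* Take
$$\psi=\sum_{l\in\mathcal N}dh_l\,\psi_{l,\,z_l+t'+\delta},\qquad T=Ld^2I_{\mathcal N}\ge cn^2 .$$
By (iii), $L\,\mathrm E_\theta\psi$ is increasing for $\theta\le t'+\delta$, and it increases by at least $cT$ between $t$ and $t'$. By (i), the channel noise in $\sum_i\psi(x_i)$ has variance at most $KT$. By (ii), $\psi(\theta+\eta)\le\sum_{\mathcal N}dh_lX_l$ for $\theta\le t'+\delta$.

For $l'\le l$, Hölder's inequality and (21) give
$$\mathrm EX_{l'}X_l\le\|X_{l'}\|_4\|X_l\|_{4/3}\le K\sqrt{F_{l'}F_l}\;2^{-(l-l')/4}.$$
Summing yields $L\,\mathrm E\psi^2\le KT$.

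The numbers $(dh_l)^{1/2}$, $l\in\mathcal N$, have a bounded sum. Hölder's inequality thus also gives $\psi^8\le K\sum_{\mathcal N}(dh_l)^2X_l^8$, and so $L\,\mathrm E\psi^8\le KT$.

Place the threshold halfway between the means at $t$ and $t'$. By (22) and the Gaussian tail bound, the error probability is at most $KT^{-4}\le K'n^{-4}$.

*Case 2: $I_{\mathcal N}<I/2$.* Let $l$ be the smallest element of $\mathcal J\setminus\mathcal N$. Then
$$\frac I2\le\sum_{l'\ge l}\frac{(h_{l'}F_{l'})^2}{F_{l'}}\le4L(h_lF_l)^2 .$$
Let $c_0=\min(1,1/(4\theta_R))$, and put
$$Q=[z_l+t'-c_0d,\ z_l+t'],\qquad T=\tfrac12Lc_0\,d\,h_lF_l\ge cn .$$
The cells of scale $l$ cut $Q$ into at most $2+dh_l$ pieces. Let $\psi$ be the sum of $\psi_{l,\xi}$ over the left endpoints $\xi$ of these pieces, each taken with its own cell. Then $\psi\ge1_Q$, and by (i) the channel noise has variance at most $KT$. Decide for the upper interval if the noisy value of $\sum_i\psi(x_i)$ exceeds $T/2$.

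Suppose $\theta$ is in the upper interval. Then $Q-\theta\subset[z_l-\frac12,z_l]$. On this set $p\ge h_lF_l/2$, by (11) and monotonicity. The number of readings in $Q$ is therefore binomial with mean at least $T$, and the error probability is at most $Ke^{-cT}$.

Suppose $\theta$ is in the lower interval. Since $\omega\ge1$, property (ii) and a geometric sum give $\psi(\theta+\eta)\le3X_l$. By (21), $L\,\mathrm E\psi^r\le KLF_l$ for $r=1,2,8$, where $K$ does not depend on $K_1$. Choose $K_1$ so that $dh_l>K_1$ forces $KLF_l\le T/4$. Then (22) and the Gaussian tail bound give an error probability of at most $KT^{-4}\le K'n^{-4}$.

### Step 4: The estimator

We combine the tests by the Le Cam–Birgé method [18]. Run the test for every pair of nonadjacent intervals. Score each interval by the largest index distance to an interval that beats it, with score $1$ if there is none. Output the midpoint of an interval of least score.

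Let $\varrho$ be the score of an interval containing $\theta$. Of any two nonadjacent intervals, one beats the other. The selected interval is therefore within index distance $\varrho$ of the true one, and $|\hat\theta-\theta|\le(\varrho+1)\delta$. Finally,
$$\mathrm E\varrho^2\le1+K\sum_{n\ge1}(n+1)^2n^{-4}\le K'.$$
The risk is thus at most $K\delta^2\le K'/(LI)$. ∎
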